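\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\p}{\mathtt{p}}
\newcommand{\q}{\mathtt{q}}
\newcommand{\ow}{\mathtt{o}}
\newcommand{\down}{\mathord{\downarrow}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\Adv}{\mathsf{Advance}}
\newcommand{\Prep}{\mathsf{Prepare}}
\newcommand{\Ses}{\mathcal{S}}

\title{Reversible Multiparty Protocols without Histories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{causally consistent} reversible semantics lets a concurrent system undo any action whose consequences have been undone. Existing semantics achieve this by recording every action, so their memory grows linearly with the length $T$ of the run. We show that essentially only the nondeterministic choices have to be recorded.
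Every asynchronous multiparty session can be run forwards and backwards, in any causally consistent order, by local monitors that keep their own choices and $O(\log^2 T)$ snapshots of each participant and buffer cell. All other states and messages are recomputed, at an expected amortized cost of $O(\log^2 T)$ replayed actions per step. These bounds are independent of the number of participants and of the communication topology. The monitors are randomized but never err; the cost bound holds for every run that does not depend on their coins.
For a fixed protocol both bounds improve to $O(\log T)$, which is optimal for checkpoint-and-replay methods even on sequential programs. The main technical ingredient is a skip list on the causal order that each step can repair inside its own causal past.
\end{abstract}

\section{Introduction}

The subject of this paper is the \emph{memory} that message-passing systems need in order to run backwards.

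Undoing steps is a basic mechanism in fault recovery, debugging and speculative execution. A concurrent system has no single last step, and the accepted criterion for undoing is \emph{causal consistency}~\cite{DK04,PU07}: an action may be undone once its consequences have been undone, whatever the rest of the system has done in the meantime. Mezzina and P\'erez~\cite{MP21} established this property for asynchronous \emph{multiparty protocols}~\cite{HYC08}. In their model each participant has a \emph{monitor}, which enforces its part of the protocol and serves as its memory.

That memory is a complete history. A monitor retains the whole past of its local type and every value received, processes retain their discarded branches, and the queue retains every delivered message. Other reversible calculi and debuggers likewise keep an entry for each action~\cite{DK04,PU07,LMS16,LNPV18,LM20}, including the most recent ones~\cite{MMP26,OYYM26}. A protocol that runs forwards in constant space thus needs linear space once it is made reversible. Lienhardt et al.~\cite{LLMS12} showed that linear overhead is unavoidable in the worst case. Indeed, a program may make a nondeterministic choice at every step and then forget it. Multiparty sessions, however, are deterministic apart from their explicit choices, and this argument gives no reason to store their data, their control flow or their schedule.

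For sequential programs the situation is well understood. One stores the choices and $O(\log T)$ checkpoints, and recomputes the rest~\cite{Ben89,Gri92,BP06,MP03}. These methods undo steps in the opposite order of execution, so they know which states will be needed next. Causal consistency removes that knowledge: the oldest action of a run may be the first one undone. Moreover, recomputing a state of one participant requires old messages from others, whose states must be recomputed in turn. This cascade is a form of the \emph{domino effect}, whose usual remedies are to coordinate checkpoints or to log messages~\cite{EAWJ02}. We therefore ask whether causally consistent reversibility needs histories at all.

\subsubsection*{Contributions}
We show that it does not. Let $T$ bound the length of the run and let $N$ be the number of participants.
\begin{enumerate}
\item We define monitors that store only their own choices and a few \emph{snapshots} of their own past states (\S\,\ref{ss:monitors}). A step is handled by replaying part of its causal past.

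\item We prove that $O(\log^2T)$ snapshots per monitor and $O(\log^2T)$ expected amortized replays per step suffice, with absolute constants (Theorem~\ref{t:main}). Alternatively, $O(\log T)$ snapshots suffice with $T^{o(1)}$ replays, and a constant number suffices with $O(T^\varepsilon)$ replays (Corollary~\ref{c:tradeoff}).

\item We transfer this result to sessions with unbounded FIFO queues. The memory for a queue is the same polylogarithmic factor times the greatest queue length reached in the run (Theorem~\ref{t:sessions}).

\item We give two variants whose cost depends on $N$. One uses $O(\log T)$ snapshots and $O(N\log T)$ expected replays for each single step, which matches the sequential lower bound when $N$ is fixed (Theorem~\ref{t:canonical}). The other is deterministic (Theorem~\ref{t:det}).
\end{enumerate}
To our knowledge, these are the first general implementations of causally consistent reversibility whose overhead is polylogarithmic in time and, beyond the choices, in space.

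\subsubsection*{Organization}
Section~\ref{s:model} presents sessions, the more general networks on which we work, and the monitors. Section~\ref{s:results} proves correctness and the cost bounds. Section~\ref{s:discussion} covers the two variants, lower bounds and related work. Section~\ref{s:conc} concludes and lists what remains open.

\section{Reversible Multiparty Protocols}\label{s:model}

We work at two levels. \emph{Sessions} describe participants that communicate through queues. \emph{Networks} treat participants and buffer cells uniformly, as sequential sites that interact in pairs. Each level has a reference semantics with complete histories, which says which steps are allowed and what they do. The monitors implement that semantics without storing the histories.

\subsection{Protocols and Sessions}

\subsubsection{Syntax}
A multiparty protocol is usually given by a global type
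\[
G ::= \p\to\q:\langle U\rangle.G \;\mid\; \p\to\q:\{l_i:G_i\}_{i\in I} \;\mid\; \mu X.G \;\mid\; X \;\mid\; \mathtt{end}
\]
and implemented by one process for each of its projections~\cite{HYC08,MP21}. Our results depend neither on typing nor on the process language, so we keep only the behavior of the processes.

\begin{defi}[Sessions]
A \emph{session} $\Ses$ has $N$ participants and a FIFO queue for each ordered pair of them. Each participant has a possibly infinite set of local states, one of which is initial. Each local state has a finite list of \emph{moves}, of three kinds:
\begin{itemize}
\item $\tau.\sigma$ goes to state $\sigma$;
\item $\q!m.\sigma$ appends message $m$ to the queue towards $\q$ and goes to $\sigma$;
\item $\q?f$ removes the first message $m$ of the queue from $\q$ and goes to $f(m)$, where $f$ is a partial function from messages to states.
\end{itemize}
A state with two or more moves is a \emph{choice}.
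\end{defi}

For a single-threaded session process, the local state is the current closed term. Outputs, inputs, conditionals and applications have one move. So does branching, since its label arrives in a message. Only a nondeterministic selection is a choice. Messages may be arbitrary values, including code. The definition also admits mixed choices and races between senders, which count as choices.

\subsubsection{Semantics}
A \emph{forward step} performs a move of one participant. A \emph{backward step} undoes the last remaining action of one participant and restores its preceding state. An internal action can always be undone. So can an input, whose message returns to the front of the queue. An output can be undone only if its message is in the queue, from which it is then removed. A \emph{run} is a sequence of forward and backward steps from the initial states and empty queues.

This is the most permissive causally consistent semantics. The decoupled semantics of~\cite{MP21} also has sender and receiver agree before either undoes its part of an exchange. Such a handshake, like any policy that controls rollback, only restricts the order of undoing.

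\subsubsection{Example: The Reporting Protocol (I)}
Consider $n$ workers and a collector, with global type
\[
\mathtt{W}_1\to\mathtt{C}:\langle\mathtt{nat}\rangle.\;\cdots\;.\,\mathtt{W}_n\to\mathtt{C}:\langle\mathtt{nat}\rangle.\,\mathtt{end}.
\]
Each worker applies a non-injective function to its state $n$ times and sends the result. The collector hashes the reports together and ends with one internal action. There are no choices, yet the history has more than $n^2$ entries. Once the collector has undone its actions, the workers may go backwards in any interleaving, regardless of the one in which they went forwards.

\subsection{Networks and Histories}

\begin{defi}[Networks]
A \emph{network} has a finite set of \emph{sites} and a set of \emph{gates}. Each gate has one or two sites, one of which is its \emph{owner}. Each site has a set of states, one of which is initial. Each state has a finite list of \emph{moves}, and each move names a gate of that site.

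Each gate $g$ comes with a partial function. It takes, for each site of $g$, a state and a move naming $g$, and returns new states for these sites. Applying it is called \emph{firing} $g$.
\end{defi}

Synchronous sessions are networks whose sites are the participants. Asynchronous sessions are reduced to networks in \S\,\ref{ss:sessions}.

A \emph{history} $H$ is a sequence of firings from the initial states, up to exchanging adjacent firings that have no site in common. Its firings are called \emph{events}. The events of each site form a sequence, indexed from $1$, and the \emph{causal order} $\le$ is the partial order generated by these sequences. We write $\down x=\{y:y\le x\}$ and $\up x=\{y:y\ge x\}$. A \emph{down-set} is a set of events closed under $\down$; it is itself a history.

A forward step adds an event to the history and a backward step removes a maximal one. A run starts from the empty history. Every forward step of a run creates a \emph{new} event, even if it repeats an action that was undone. The set $\down x$ does not change while $x$ is present.

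This is the usual causally consistent semantics. Steps on disjoint sites commute, distinct backward steps from one history have disjoint sites, and backward runs are finite; these three properties imply causal consistency~\cite{LPU24}.

\begin{defi}[Logs and Snapshots]
The \emph{log} of a site lists the moves of its events in order, using $\lceil\log_2 k\rceil$ bits for a move taken from a state with $k$ moves. The \emph{snapshot} with index $i$ of a site consists of $i$, its state and the length of its log after its first $i$ events, and the gate of its $i$-th event (if $i>0$).
\end{defi}

Only choices contribute to the log. From a snapshot and its log, a site can read the move and gate of its following event, if there is one. Hence the snapshots just before an event, with the logs, determine the snapshots just after it. Computing them is called \emph{replaying} the event. Replays act on copies and leave the current states alone.

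The current snapshots also tell which steps are enabled. In particular, the last event of a site, with gate $g$, is maximal exactly when $g$ is the gate in the current snapshot of every site of~$g$.

\subsection{A Checkpointing Semantics for Monitors}\label{ss:monitors}

\subsubsection{Preliminaries}
Fix a bound $T\ge2$ on the length of the run, a power of two $r\ge 2$, and an integer $L$ with $r^L\ge T$. The main case is $r=2$ and $L=\lceil\log_2T\rceil$. We call a random variable $h$ with values in $\{0,\dots,L\}$ \emph{geometric} if
\[
\Pr[h\ge j]=r^{-j}\qquad(0\le j\le L).
\]
We attach two numbers to each event. Neither is stored with the event.

\begin{defi}[Heights]
Identify $1,\dots,T$ with distinct elements of the field with $r^L$ elements, and identify the field with the strings of $L$ digits in base $r$. Each owner $\ow$ independently draws a \emph{seed}, which is a uniformly random polynomial $f_\ow$ of degree at most $4$ over this field. If $\ow$ owns the gate of $x$ and $x$ has index $i$ on $\ow$, then the \emph{height} $h(x)$ is the number of leading zeros of $f_\ow(i)$.
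\end{defi}

Distinct events of a history differ in owner or in index. Their heights are therefore geometric and $5$-wise independent.

\begin{defi}[Ages]
A forward step that creates $v$ draws a fresh geometric number $\alpha(v)$. It sets the \emph{age} of $v$ to $a(v)=\alpha(v)$, and replaces $a(x)$ by $\max(a(x),\alpha(v))$ for every $x<v$. Backward steps do not change ages.
\end{defi}

Thus $a(x)$ is the largest number drawn so far by $x$ or any of its consequences, \emph{including those since undone}. By induction on the run, $x\le y$ implies $a(x)\ge a(y)$.

\begin{defi}[Labels]
The \emph{cohort}, \emph{level} and \emph{label} of an event $x$ in a history $H$ are
\[
Z(x)=\{y\in H: y\ge x,\ a(y)=a(x)\},\qquad b(x)=\max_{y\in Z(x)}h(y),\qquad \ell(x)=(a(x),b(x)).
\]
Labels are ordered lexicographically.
\end{defi}

If $x\le y$ have the same age then $Z(y)\subseteq Z(x)$. Hence
\begin{equation}\label{e:antitone}
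x\le y\quad\Longrightarrow\quad \ell(x)\ge\ell(y).
\end{equation}
Intuitively, $r^{a(x)}$ estimates how much work has ever been done on top of $x$, and $r^{b(x)}$ estimates how much of its cohort must still be undone before $x$ can be.

\begin{defi}[Monitors]\label{d:monitor}
Let a site have events $e_1,\dots,e_n$. Its \emph{monitor} holds its current snapshot, its log, its seed (if any), and a list of \emph{checkpoints}. There is a checkpoint with index $i$, for $0\le i<n$, exactly when $i=0$ or $\ell(e_i)\ne\ell(e_{i+1})$. It consists of the snapshot with index $i$ and the label $\ell(e_{i+1})$.
\end{defi}

By~\eqref{e:antitone}, a monitor has at most $(L+1)^2$ checkpoints. They determine the labels of all its events.

\subsubsection{Steps}\label{sss:steps}
Consider a step from $H$ to $H'$ that creates or removes an event $v$, whose gate has owner $\ow$. The \emph{threshold} of the step is $\theta=(\alpha(v),L)$ if it is forward, and $\theta=\ell(v)$ if it is backward. In both cases $\ow$ knows $\theta$. Let $a^*$ be the first component of $\theta$, and put
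\[
K=\{x\in H:\ell(x)>\theta\},\qquad D=(\down v\cap H')\setminus K,
\]
where labels are taken before the step. We call $D$ the \emph{region} of the step. The monitors replay $D$ twice, first to find its extent and then to place new checkpoints.

During a step, each site that is contacted keeps a working snapshot, its \emph{cursor}. When first contacted, it learns $\theta$ and sets its cursor to its earliest checkpoint with label at most $\theta$. Its \emph{next event} is the one just after the cursor. Replay is driven by demand:
\begin{itemize}
\item $\Prep(\p)$: let $g$ be the gate of the next event of $\p$. If $g$ has another site $\q$, then, while the next event of $\q$ has a gate other than $g$, call $\Adv(\q)$.
\item $\Adv(\p)$: call $\Prep(\p)$, then replay the next event of $\p$, moving the cursors of its sites.
\end{itemize}

The step is executed in six stages, coordinated by $\ow$. We regard it as atomic.
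\begin{enumerate}
\item \textsc{Fire} (forward steps only). Each site of $v$ saves its current snapshot as a checkpoint with a provisional label $\bot$, smaller than all others. Then $v$ is fired and the logs are extended.

\item \textsc{First pass.} Call $\Adv(\ow)$ until the next event of $\ow$ is $v$. For a forward step, call $\Adv(\ow)$ once more. For a backward step, call $\Prep(\ow)$; each site of $v$ then adopts its cursor as its current snapshot and truncates its log accordingly. For a contacted site $\p$, let $k_\p$ and $m_\p$ be the first and last index of its cursor.

\item \textsc{Mark.} During the first pass, the owner of each replayed event $y$ gives $y$ the \emph{mark} $h(y)$. In addition, if a contacted site $\p$ has an event with index $m_\p+1$ in $H'$, and its label is $(a^*,j)$, then $\p$ gives the mark $j$ to its event with index $m_\p$. For each $j$, a site remembers only the largest index to which it gave the mark $j$.

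\item \textsc{Cut.} Each contacted site $\p$ deletes its checkpoints with indices in $[k_\p,m_\p]$. If it has an event with index $m_\p+1$ in $H'$, it saves its cursor as a checkpoint with the label of that event. It then resets its cursor to index $k_\p$, from a copy kept for this purpose.

\item \textsc{Second pass.} There are rounds $j=L,\dots,0$. In round $j$, each site that gave the mark $j$ in turn calls $\Adv$ on itself until its cursor is at or beyond the remembered index. Just before the first replay of round $j$ that moves its cursor, a site saves the cursor as a checkpoint with label $(a^*,j)$.

\item \textsc{Merge.} A contacted site $\p$ deletes its checkpoint with index $m_\p$ if it has the same label as the preceding checkpoint.
\end{enumerate}

\begin{example}
Let $\p$ have events $x_1,x_3,x_4$ and let $\q$ have events $x_2,x_3,x_5$, all of the same age. Let $x_1,\dots,x_5$ have heights $0,1,0,2,0$, so that their levels are $2,2,2,2,0$. Then $\p$ has one checkpoint, before $x_1$, and $\q$ has two, before $x_2$ and before $x_5$. Undoing $x_4$ has region $\{x_1,x_2,x_3\}$, and these events get levels $0,1,0$. Site $\q$ gains a checkpoint before $x_3$ and loses the one before $x_5$. Its current state is untouched.
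\end{example}

\subsubsection{Example: The Reporting Protocol (II)}
This protocol shows why ages are needed. Suppose that labels consisted of levels only, computed from independent heights. Let $v$ be the last action of the collector. Each of the $n^2$ internal events $x$ of the workers has $|\up x|\le 2n+2$. So $v$ has maximum height in $\up x$ with probability at least $1/(2n+2)$, and undoing $v$ replays $\Omega(n)$ events in expectation. A run that keeps undoing and redoing $v$ pays this every time.

With ages, the $k$-th repetition of $v$ reaches $x$ only if it draws a number at least as large as all earlier repetitions did. For $r=2$ this has probability $O(1/k)$.

\section{Main Results}\label{s:results}

The argument has three parts:
\begin{enumerate}
\item[a)] We show that a step restores the monitors of Definition~\ref{d:monitor}, at a cost proportional to its region (\S\,\ref{ss:correct}).
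\item[b)] We show that each event lies in few regions during the whole run, which gives the main theorem (\S\,\ref{ss:cost}).
\item[c)] We pass from networks to sessions with unbounded queues (\S\,\ref{ss:sessions}).
\end{enumerate}

\subsection{Correctness of the Monitors}\label{ss:correct}

We use the notation of \S\,\ref{sss:steps}. By~\eqref{e:antitone}, both $K$ and $K\cup D$ are down-sets of $H'$. We say that the cursors \emph{are at} a down-set $X$ if each site's cursor lies just after its events in $X$. A site not yet contacted counts as being at $K$. This agrees with the rule for initializing cursors, because the first event of a site outside $K$ is preceded by a checkpoint.

\begin{lem}[Demand]\label{l:demand}
Suppose that the cursors are at a down-set $X$ and that $\p$ has a next event $e$. Then $\Prep(\p)$ replays exactly the events of $\down e\setminus(X\cup\{e\})$, and $\Adv(\p)$ replays exactly those of $\down e\setminus X$, each once. No site has two nested calls of $\Adv$.
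\end{lem}
\begin{proof}
By induction on $|\down e|$. It suffices to treat $\Prep(\p)$. All events of $\p$ before $e$ are in $X$, so there is nothing to do if $e$ has one site.

Otherwise let $g$ be the gate of $e$ and $\q$ its other site. An event of $\q$ before $e$ with gate $g$ is also an event of $\p$ before $e$, and so lies in $X$. Hence $e$ is the first event of $\q$ outside $X$ with gate $g$. The loop therefore calls $\Adv(\q)$ for the events $e'<e$ of $\q$ outside $X$, in order. By induction each call adds $\down e'$ to the current down-set, which moves the cursor of $\q$ by one event and leaves that of $\p$ in place. When the loop stops, the predecessors of $e$ on both sites are in the down-set, and only events strictly below $e$ have been added.

Finally, nested calls concern strictly decreasing events, and the next event of a waiting site does not change. So nested calls belong to different sites.
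\end{proof}

It follows that the first pass replays exactly $D$ and contacts exactly the sites of the events in $D\cup\{v\}$. The events of $D$ on a contacted site $\p$ are those with indices in $(k_\p,m_\p]$. If this interval is empty, then the step is backward, $\p$ is a site of $v$, and $\p$ has no later event in $H'$. Thus all marks are given to events of $D$.

The next lemma says that labels change only inside the region, where the marks determine them.

\begin{lem}[Locality]\label{l:local}
For every step:
\begin{enumerate}
\item Events of $H'\setminus D$ keep their labels. If the step is forward, they also keep their cohorts.
\item After the step, each $x\in D$ has age $a^*$ and label at most $\theta$. Its level is the largest $j$ such that some $y\ge x$ has the mark $j$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $x\in H'\setminus D$. If $x\not\le v$, then no event above $x$ is in $\down v$. So $\up x$ and the ages of its members are unchanged.

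Otherwise $x\in K$. For a forward step this means $a(x)>\alpha(v)$. The new event, and every event whose age changes, has age at most $\alpha(v)$ throughout the step. So $a(x)$ and $Z(x)$ are unchanged. For a backward step the only possible change is that $Z(x)$ loses $v$. In that case $a(x)=a(v)$, so $x\in K$ gives $b(x)>b(v)=h(v)$, and $b(x)$ is unchanged.

(2) A forward step gives all of $D$ the age $\alpha(v)$, and hence labels at most $\theta$. Before a backward step all of $D$ has label $\theta$, by~\eqref{e:antitone}. The step preserves ages and cannot increase levels.

For the last claim, take all labels in $H'$. An event $y$ with mark $j$ has $b(y)\ge j$: either $h(y)=j$, or $y$ has a successor outside $D$ whose label is $(a^*,j)$, by~(1). So $b(x)\ge j$ whenever $x\le y$ and $x\in D$.

Conversely, let $j=b(x)$ and choose $z\in Z(x)$ with $h(z)=j$. If $z\in D$, it has the mark $j$. Otherwise take a chain from $x$ to $z$ in which consecutive events are consecutive on some site. Let $y'$ be its first event outside $D$, and $y$ the event before $y'$. Then
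\[
(a^*,j)=\ell(x)\ge\ell(y')\ge\ell(z)\ge(a^*,j).
\]
So $y'$ has label $(a^*,j)$, and $y\ge x$ has the mark $j$.
\end{proof}

We count two kinds of work: replays and \emph{control messages}. A control message goes between two contacted sites and carries $O(1)$ snapshots, moves, site names and counters.

\begin{lem}[Step]\label{l:step}
If the monitors satisfy Definition~\ref{d:monitor} for $H$, then after the step they satisfy it for $H'$. The step takes $2|D|$ replays and $O(|D|+1)$ control messages. Throughout, each site holds at most $(L+1)^2+O(1)$ snapshots and $O(L)$ further counters and site names.
\end{lem}
\begin{proof}
Current snapshots and logs are correct after a forward step by construction. After a backward step they are correct because the first pass leaves the cursors of the sites of $v$ just before $v$. Sites that are not contacted need no change, by Lemma~\ref{l:local}(1).

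By Lemma~\ref{l:demand}, after round $j$ of the second pass the cursors are at the union of $K$ and the sets $\down y$, for $y$ with a mark at least $j$. By Lemma~\ref{l:local}(2), this is $K\cup\{x\in D:b(x)\ge j\}$. So round $j$ replays exactly the events of $D$ whose new label is $(a^*,j)$.

Now consider an index $i$ of a contacted site $\p$.
\begin{itemize}
\item If $i<k_\p$ or $i>m_\p$, the events on both sides of $i$ keep their labels, and nothing is changed at $i$.
\item If $k_\p<i<m_\p$, a checkpoint is created exactly when the events on the two sides belong to different rounds, that is, have different labels.
\item If $i=k_\p<m_\p$, a checkpoint is created. It is required, since either $i=0$ or the $i$-th event is in $K$ and has label above $\theta$.
\item If $i=m_\p$, stages \textsc{Cut} and \textsc{Merge} leave a checkpoint exactly when one is required.
\end{itemize}
Provisional checkpoints have indices in $[k_\p,m_\p]$ and are deleted. At all times the checkpoints of a site have distinct labels, with at most one exception. This gives the bound on snapshots.

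Each pass replays $D$ once, with $O(1)$ messages per replay. By Lemma~\ref{l:demand}, a site needs $O(1)$ return addresses. It remains to organize the rounds without polling every site in each of them. The contacted sites form one linked list, and the sites that gave the mark $j$ form another, for each $j$. The coordinator $\ow$ holds the $L+2$ list heads. A site joins a list by exchanging its name for the current head, which it keeps as its link. There are $O(|D|+1)$ contacted sites and $O(|D|)$ marks, so building and traversing all lists takes $O(|D|+1)$ messages.
\end{proof}

\subsection{The Cost of Causal Consistency}\label{ss:cost}

A single region may be the entire history. We therefore bound how often a given event belongs to a region. Call position $k$ of a sequence a \emph{record} if its entry is at least as large as all earlier entries, and put
\[
R=4rL+3 .
\]

\begin{lem}[Records]\label{l:records}
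There is a non-increasing function $\pi$ with $\sum_{k=1}^T\pi(k)\le R$ such that, in any sequence of $5$-wise independent geometric variables, position $k$ is a record with probability at most $\pi(k)$.
\end{lem}
\begin{proof}
Let $\varphi(\mu)=\min(1,4/\mu^2)$, with $\varphi(0)=1$. Condition on the $k$-th entry being $j<L$, and let $X$ count the earlier entries that exceed $j$. It is a sum of $4$-wise independent indicators, with mean $\mu=(k-1)r^{-j-1}$. Hence $\mathbb{E}(X-\mu)^4\le\mu+3\mu^2$. For $\mu\ge1$, Markov's inequality gives
\[
\Pr[X=0]\le(\mu+3\mu^2)/\mu^4\le4/\mu^2 .
\]
So $\Pr[X=0]\le\varphi(\mu)$ for all $\mu$, and we may take
\[
\pi(k)=r^{-L}+\sum_{j<L}r^{-j}\,\varphi\big((k-1)r^{-j-1}\big).
\]
The function $\varphi$ is non-increasing and $\int_0^\infty\varphi=4$. Therefore
\[
\sum_{k=1}^T\pi(k)\le 1+\sum_{j<L}r^{-j}\big(1+4r^{j+1}\big)\le 3+4rL .\qedhere
\]
\end{proof}

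We apply this lemma once in each direction of time. Fix a run of length at most $T$ and an event $x$ that it creates.

\begin{lem}[Forward Regions]\label{l:forward}
The expected number of forward steps whose region contains $x$ is at most $R$.
\end{lem}
\begin{proof}
Let $x=v_1,v_2,\dots,v_n$ be all events $v\ge x$ ever created, in order of creation. This sequence is determined by the run, and $n\le T$. For $k>1$, the age of $x$ just before the creation of $v_k$ is $\max_{i<k}\alpha(v_i)$. So $x$ is in the region of that step exactly when $k$ is a record of $\alpha(v_1),\dots,\alpha(v_n)$. The same holds for $k=1$. Apply Lemma~\ref{l:records}.
\end{proof}

A \emph{phase} of $x$ begins after a forward step whose region contains $x$. It lasts until the next such step, the removal of $x$, or the end of the run. The first phase begins when $x$ is created.

\begin{lem}[Backward Regions]\label{l:backward}
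Fix all the numbers $\alpha(v)$. In each phase of $x$, the expected number of backward steps whose region contains $x$ is at most $R$.
\end{lem}
\begin{proof}
Ages, cohorts, forward regions and phases are determined by the run and the numbers $\alpha(v)$. They do not depend on the seeds.

By Lemma~\ref{l:local}(1), forward steps within the phase leave $Z(x)$ unchanged. So $Z(x)$ changes only by losing events that are undone. List its members at the start of the phase as $z_1,\dots,z_n$: first those that survive the phase, then the others in the \emph{reverse} of the order in which they are undone. This list is independent of the seeds. Its events belong to one history, so their heights are $5$-wise independent.

Suppose that $x$ is in the region of a backward step that removes $v$. Then $x<v$ and $\ell(x)=\ell(v)$. So $v$ is some $z_k$, and at that moment $Z(x)=\{z_1,\dots,z_k\}$. Since $v$ is maximal,
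\[
h(z_k)=b(v)=b(x)=\max_{i\le k}h(z_i).
\]
Thus $k$ is a record of $h(z_1),\dots,h(z_n)$. Different steps give different $k$, and Lemma~\ref{l:records} applies.
\end{proof}

These lemmas combine into our main result.

\begin{thm}[Reversibility without Histories]\label{t:main}
For every network, the monitors execute every run of length at most $T$ correctly, for all values of their coins. Moreover:
\begin{enumerate}
\item Each site stores its log, a seed of at most $5L\log_2r$ bits, at most $(L+1)^2+O(1)$ labeled snapshots of itself, and $O(L)$ counters and site names.
\item A step that creates or removes $v$ replays only events of $\down v$ and contacts only their sites.
\item For every fixed run with $F$ forward steps, the expected total number of replays is at most $2R(R+1)F$, and that of control messages is $O(R^2F)$.
\end{enumerate}
All constants are independent of the network.
\end{thm}
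\begin{proof}
Correctness, (1) and (2) follow from Lemmas~\ref{l:demand} and~\ref{l:step}, by induction on the run.

For (3), consider one of the $F$ events. By Lemma~\ref{l:forward} it lies in at most $R$ forward regions in expectation, and it has one phase for each. Applying Lemma~\ref{l:backward} and then averaging over the numbers $\alpha(v)$, we see that it lies in at most $R^2$ backward regions in expectation. So the expected total size of all regions is at most $R(R+1)F$. The run has at most $2F$ steps, and Lemma~\ref{l:step} gives both bounds.
\end{proof}

The states of the network do not depend on the coins. Hence (3) also holds, with $T$ in place of $F$, when the run is chosen online by a user or controller who sees all states and messages of the network but not the internal activity of the monitors.

\begin{cor}[Trade-offs]\label{c:tradeoff}
For every network and every fixed $\varepsilon\in(0,1)$, each of the following is achievable:
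\begin{center}
\begin{tabular}{c|c}
Snapshots per site & Expected amortized replays per step\\ \hline
$O(\log^2T)$ & $O(\log^2T)$\\
$O(\log T)$ & $2^{O(\sqrt{\log T})}$\\
$O(1/\varepsilon^2)$ & $O(T^\varepsilon)$
\end{tabular}
\end{center}
\end{cor}
\begin{proof}
Take $L=\lceil\log_2T\rceil$, $L=\lceil\sqrt{\log_2T}\,\rceil$ and $L=\lceil2/\varepsilon\rceil$, respectively. Let $r$ be the least power of two with $r^L\ge T$, so that $r<2T^{1/L}$.
\end{proof}

\subsection{Connecting Networks and Sessions}\label{ss:sessions}

Treating a queue as one site would order all its inputs and outputs, and so forbid legitimate backward steps. We use a circular buffer instead.

\begin{defi}[Buffered Network]
Let $\Ses$ be a session and $B\ge1$. The sites of the network $\Ses_B$ are the participants and $B$ \emph{cells} for each queue. The messages of a queue are numbered from $0$, and message $i$ uses cell $i\bmod B$. A participant keeps its local state and moves, and counts its inputs and outputs on each of its queues modulo $B$.

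An empty cell has one move, on a gate shared with the sender, which fills it. A full cell has one move, on a gate shared with the receiver, which empties it. Internal moves use a gate with one site. Every gate is owned by its only participant.
\end{defi}

Cells make no choices, so their logs are empty. Unused cells need no storage.

\begin{lem}[Buffers]\label{l:buffers}
From any history of $\Ses_B$, the steps of $\Ses_B$ are exactly the steps of $\Ses$ that leave every queue with at most $B$ messages. The actions of a history of $\Ses_B$ also form a history of $\Ses_{2B}$.
\end{lem}
\begin{proof}
Consider a queue on which $u$ messages have been sent and $w$ received, so that $0\le u-w\le B$.

The cell for the next output is empty exactly when $u-w<B$. The cell for the next input is full exactly when $w<u$, and then it holds message $w$. This settles forward steps.

Suppose that the last action of the sender is the output of message $u-1$. It is maximal exactly when that message has not been received. Suppose that the last action of the receiver is the input of message $w-1$. It is maximal exactly when message $w-1+B$ has not been sent. This means $u-w<B$, that is, the queue has room for the returned message. A last action that is internal is always maximal. This settles backward steps.

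Finally, a history of $\Ses_B$ is produced by a forward run of $\Ses$ with queues of length at most $B$. That run is also a run of $\Ses_{2B}$.
\end{proof}

If a bound $B$ on the queues of the run is known, Theorem~\ref{t:main} applies directly to $\Ses_B$. The causal past in part (2) then includes the dependencies that come from reusing cells. If no bound is known, we start with $B=1$ and double $B$ when necessary.

\begin{thm}[Multiparty Sessions]\label{t:sessions}
Every session has monitors that execute every run of length at most $T$ correctly, with the following bounds. Let $B$ be the least power of two that bounds all queue lengths so far.
\begin{enumerate}
\item Each participant stores its log, its seed, $(L+1)^2+O(1)$ snapshots of itself, and $O(L)$ counters and names.
\item Each queue stores $O(BL^2)$ messages, counters and names.
\item For every fixed run with $F$ forward steps, the expected number of replays and control messages is $O(R^2F)$, apart from $\log_2B$ resets that each take $O(N)$ further messages.
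\end{enumerate}
\end{thm}
\begin{proof}
Run the monitors on $\Ses_B$. When the next step would put more than $B$ messages in a queue, first perform a \emph{reset}. All participants are told to double $B$. They discard all cells and snapshots, and keep their logs, seeds and event counts. By Lemma~\ref{l:buffers}, the current actions form a history $H$ of the new network. Give all its events age $L$.

Now rebuild the monitors as in a step with $K=\emptyset$, $D=H$ and $a^*=L$. Cursors start at the initial states. In the first pass each participant in turn advances to its event count. This replays $H$ once and yields all current snapshots and marks. All ages are equal and every event is marked with its height, so the second pass places the checkpoints correctly, as in Lemma~\ref{l:step}. The pending step is then a step of the new network. This proves correctness, (1) and (2).

For (3), regard a reset as a step with region $H$ that begins a new phase for every event present. The times of the resets are determined by the run, and their number is at most $L\log_2r\le R$. Fix an event $x$. Lemma~\ref{l:forward} applies up to the first reset after its creation. From then on $a(x)=L$, so $x$ lies in a forward region only when $\alpha(v)=L$. This happens at most $Tr^{-L}\le1$ times in expectation. So $x$ has at most $2R+1$ phases in expectation.

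No phase contains a reset, so Lemma~\ref{l:backward} applies to each. The expected total size of all regions is therefore at most $(2R+1)(R+1)F$.
\end{proof}

\noindent\textbf{In summary,} a session can be made reversible by logging its choices and multiplying the space for its states and buffers by $O(\log^2T)$, up to counters and names. The expected amortized work per step is $O(\log^2T)$. Every causally consistent run remains possible, and no participant is rolled back merely to help another.

\section{Discussion and Related Work}\label{s:discussion}

\subsection{Two Alternative Semantics}

If the cost may depend on the number of participants, we can dispense with either the ages or the coins.

\subsubsection*{Monitors without ages}
Ages remember undone work. Doing and then undoing a step therefore restores all states, but not necessarily all checkpoints. In the \emph{ageless} semantics every age is $0$, and a step that creates or removes $v$ has threshold $(0,h(v))$. Everything else is as in \S\,\ref{sss:steps}.

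\begin{thm}\label{t:canonical}
Consider a network with $N$ owners, and runs of any length whose histories have at most $T$ events. The ageless monitors are correct and hold $L+O(1)$ snapshots each. Every single step of a fixed run takes at most $2NR$ replays in expectation. For fixed seeds, the monitored transition system is isomorphic to the reference semantics on these histories.
\end{thm}
\begin{proof}
Lemma~\ref{l:local} still holds as far as labels are concerned. Only the forward case is new. There, an event of $K$ has level above $h(v)$ and keeps it, and all events of $D$ get level $h(v)$. Hence Lemma~\ref{l:step} holds, now with $L+1$ labels.

In either direction, $x\in D$ implies that $h(v)$ is the maximum height in $\up x$, taken in the history that contains $v$. This has probability at most $\pi(|\up x|)$. If $x$ is the $i$-th last event owned by its owner, then $|\up x|\ge i$. So $\mathbb{E}|D|\le N\sum_{i\le T}\pi(i)\le NR$.

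Finally, the seeds and the history determine the monitors. Conversely, the logs and event counts determine the history, by Lemma~\ref{l:demand}.
\end{proof}

In this semantics undoing a step restores the monitors exactly, as the Loop Lemma of~\cite{DK04,MP21} requires. For a session, $N$ is the number of participants. Resets, now with all ages $0$, add $O(RF)$ replays in total. So a fixed protocol needs only $O(\log T)$ snapshots per site and $O(\log T)$ expected amortized replays per step.

\subsubsection*{Monitors without coins}
Let $\nu(i)$ be the largest $j\le L$ such that $r^j$ divides $i$. In the \emph{counting} semantics for $\Ses_B$, the event with index $i$ on a participant has height $\nu(i)$. The $i$-th forward step ever made by a participant uses $\alpha=\nu(i)$.

\begin{thm}\label{t:det}
The counting monitors satisfy parts (1) and (2) of Theorem~\ref{t:main}. On every run of $\Ses_B$ of length at most $T$ with $F$ forward steps, they perform $O(N^2r^2L^2F)$ replays.
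\end{thm}
\begin{proof}
The results of \S\,\ref{ss:correct} do not use randomness.

When a participant makes a forward step with $\alpha>j$, all its present events get ages above $j$. So each participant has at most $r^{j+1}$ events of age at most $j$, and a forward region with $\alpha=j$ has at most $Nr^{j+1}$ events. There are at most $F/r^j$ such steps. The forward regions thus have total size at most $Nr(L+1)F$, which also bounds the total number of phases.

During a phase of $x$, the events of $Z(x)$ on one participant form an interval of indices that shrinks from the right. Undoing one of them has $x$ in its region only if its index is a record of $\nu$ on this interval. For $j<L$ there are at most $r-1$ records with value $j$, since every $r$-th multiple of $r^j$ has a larger value. There is at most one with value $L$. So $x$ lies in at most $NrL$ backward regions per phase, and Lemma~\ref{l:step} gives the bound.
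\end{proof}

\subsection{Lower Bounds}

Two known arguments show how much room is left. We include them for completeness.

First, choices must be stored in general (cf.~\cite{LLMS12}). Take the protocol $\mu X.\,\p\to\q:\{l_1:X,\ l_2:X\}$, where $\p$ selects freely. After $n$ exchanges there are $2^n$ histories with the same states and queues. Running backwards reveals the labels, so an implementation must distinguish all of them. Hence it needs $n$ bits for some history, which is the length of the log of $\p$.

Second, checkpoint-and-replay methods obey a binomial bound, already for one deterministic participant~\cite{Gri92,GPR96}. Let its states be $\sigma_0,\dots,\sigma_n$. Such a method has $\sigma_0$ for free, holds at most $s$ other states at a time, and can obtain $\sigma_i$ only by computing it from $\sigma_{i-1}$. It must deliver $\sigma_n,\dots,\sigma_1$ in this order.

\begin{prop}\label{p:lower}
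Fewer than $\binom{s+t}{s}$ of the states $\sigma_1,\dots,\sigma_n$ are computed at most $t$ times.
\end{prop}
\begin{proof}
Let $f(s,t)$ be the supremum of this number over all $n$ and all methods. Then $f(0,t)=f(s,0)=0$. We may assume that a delivered state is discarded and never computed again.

Let $k$ be the maximum, over time, of the least positive index held. At most $s-1$ states above $k$ are ever held together. Treating $\sigma_k$ as free, we see that these states contribute at most $f(s-1,t)$. At a moment when the maximum is attained, each of $\sigma_1,\dots,\sigma_{k-1}$ has been computed, is not held, and is still to be delivered. These states contribute at most $f(s,t-1)$. So $f(s,t)\le f(s-1,t)+1+f(s,t-1)$, and induction gives $f(s,t)+1\le\binom{s+t}{s}$.
\end{proof}

If $\binom{s+t}{s}\le n/2$, the method thus needs at least $tn/2$ replays. With $O(\log T)$ snapshots this forces $\Omega(\log T)$ replays per step, and with a constant number it forces $T^{\Omega(1)}$. So Theorem~\ref{t:canonical} is optimal among such methods when $N$ is fixed, and the first row of Corollary~\ref{c:tradeoff} is within a square of the optimum for all $N$.

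\subsection{Related Work}

Our starting point is the monitors-as-memories approach of Mezzina and P\'erez~\cite{MP21}. We keep one monitor per participant and change what it remembers. Lienhardt et al.~\cite{LLMS12} give a reversible machine with linear overhead and show that this is tight in the worst case. Theorem~\ref{t:main} is consistent with their bound and confines the linear term to the choices. Tiezzi and Yoshida~\cite{TY16} compare the costs of several ways of reversing synchronous sessions. Their constant-memory option returns to the start of the session, whereas we can undo every individual action.

The closest algorithmic results are sequential. Logarithmic checkpointing goes back to Bennett~\cite{Ben89} and Griewank~\cite{Gri92}. Ben-Amram and Petersen~\cite{BP06} and Matias and Porat~\cite{MP03} support arbitrary sequences of forward and backward steps along one list. The latter obtain program rollback with logarithmic overhead, with worst-case time bounds and nearly free forward steps. Applied to an interleaving of a concurrent run, these methods have to record the schedule and can undo only its last step. Online recomputation for general computation graphs appears in~\cite{DTR21}, with a guarantee for chains that uses $O(\sqrt T)$ memory. Unlike Bennett's simulation, our monitors erase information, so we make no claim about energy.

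For message-passing programs, Netzer and Miller~\cite{NM92} showed that tracing only the races suffices for replay from the beginning. Incremental replay combines periodic checkpoints with adaptive logging of some messages~\cite{NX93,NSX94}; the savings there are established experimentally. Rollback-recovery protocols~\cite{EAWJ02} aim at restoring some recent consistent state after a failure. We must be able to reach every consistent past state, in an order not known in advance.

Our construction borrows several ideas. Geometric heights come from skip lists~\cite{Pug90}. Labeling a vertex by the extreme random rank among its descendants is Cohen's technique for estimating reachability sets~\cite{Coh97}. Counting how often a random representative is lost under deletions is familiar from decremental graph algorithms~\cite{RZ08}. Ages are a local, randomized analog of the logarithmic method of Bentley and Saxe~\cite{BS80}. Demand-driven execution of process networks is due to Kahn and MacQueen~\cite{KM77}, and $5$-wise independence is combined with fourth moments as in~\cite{PPR09}. What is new is the use of two-part labels as checkpoint boundaries on the causal order, the fact that they can be maintained without storing that order, and the resulting bounds.

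\section{Concluding Remarks}\label{s:conc}

We have shown that causally consistent reversibility for multiparty protocols does not require histories. Apart from the choices, polylogarithmically many local snapshots suffice, and the past can be recomputed at polylogarithmic cost however many participants there are. For a fixed protocol, undoing in any causal order has the same asymptotic cost as backtracking a sequential program.

\subsubsection*{Extensions and Future Work}
Theorem~\ref{t:main} covers any fixed collection of sequential components. A shared variable, or an endpoint that is delegated, can be modeled as a site with one move for each possible partner, but every access then counts as a choice. Handling delegation and thread creation without such logging deserves further study.

Three questions remain open. First, we do not know whether $O(\log T)$ snapshots and $O(\log T)$ replays can be achieved together, independently of $N$. Second, our bounds that are independent of $N$ assume that the run does not depend on the coins. Against a scheduler that observes the monitors, we have only Theorem~\ref{t:det}. Third, we count total work and treat steps as atomic. Steps that contact disjoint sets of sites can proceed in parallel, but we have not bounded the waiting caused by steps that overlap.

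\begin{thebibliography}{99}

\bibitem{BP06} A.~M. Ben-Amram and H.~Petersen. Backing up in singly linked lists. \emph{J. ACM}, 53(4), 2006.

\bibitem{Ben89} C.~H. Bennett. Time/space trade-offs for reversible computation. \emph{SIAM J. Comput.}, 18(4):766--776, 1989.

\bibitem{BS80} J.~L. Bentley and J.~B. Saxe. Decomposable searching problems I: Static-to-dynamic transformation. \emph{J. Algorithms}, 1(4), 1980.

\bibitem{Coh97} E.~Cohen. Size-estimation framework with applications to transitive closure and reachability. \emph{J. Comput. Syst. Sci.}, 55(3), 1997.

\bibitem{DK04} V.~Danos and J.~Krivine. Reversible communicating systems. In \emph{CONCUR}, 2004.

\bibitem{EAWJ02} E.~N. Elnozahy, L.~Alvisi, Y.-M. Wang, and D.~B. Johnson. A survey of rollback-recovery protocols in message-passing systems. \emph{ACM Comput. Surv.}, 34(3), 2002.

\bibitem{Gri92} A.~Griewank. Achieving logarithmic growth of temporal and spatial complexity in reverse automatic differentiation. \emph{Optim. Methods Softw.}, 1(1), 1992.

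\bibitem{GPR96} J.~Grimm, L.~Pottier, and N.~Rostaing-Schmidt. Optimal time and minimum space-time product for reversing a certain class of programs. In \emph{Computational Differentiation: Techniques, Applications, and Tools}. SIAM, 1996.

\bibitem{HYC08} K.~Honda, N.~Yoshida, and M.~Carbone. Multiparty asynchronous session types. In \emph{POPL}, 2008.

\bibitem{KM77} G.~Kahn and D.~B. MacQueen. Coroutines and networks of parallel processes. In \emph{IFIP Congress}, 1977.

\bibitem{DTR21} M.~Kirisame, S.~Lyubomirsky, A.~Haan, J.~Brennan, M.~He, J.~Roesch, T.~Chen, and Z.~Tatlock. Dynamic tensor rematerialization. In \emph{ICLR}, 2021. arXiv:2006.09616.

\bibitem{LM20} I.~Lanese and D.~Medi\'c. A general approach to derive uncontrolled reversible semantics. In \emph{CONCUR}, 2020.

\bibitem{LMS16} I.~Lanese, C.~A. Mezzina, and J.-B. Stefani. Reversibility in the higher-order $\pi$-calculus. \emph{Theor. Comput. Sci.}, 625, 2016.

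\bibitem{LNPV18} I.~Lanese, N.~Nishida, A.~Palacios, and G.~Vidal. CauDEr: A causal-consistent reversible debugger for Erlang. In \emph{FLOPS}, 2018.

\bibitem{LPU24} I.~Lanese, I.~Phillips, and I.~Ulidowski. An axiomatic theory for reversible computation. \emph{ACM Trans. Comput. Log.}, 25(2), 2024.

\bibitem{LLMS12} M.~Lienhardt, I.~Lanese, C.~A. Mezzina, and J.-B. Stefani. A reversible abstract machine and its space overhead. In \emph{FMOODS/FORTE}, 2012.

\bibitem{MP03} Y.~Matias and E.~Porat. Efficient pebbling for list traversal synopses. In \emph{ICALP}, 2003. arXiv:cs/0306104.

\bibitem{MMP26} H.~Melgratti, C.~A. Mezzina, and G.~M. Pinna. On asynchrony and reversibility in CCS. arXiv:2609.34925, 2026.

\bibitem{MP21} C.~A. Mezzina and J.~A. P\'erez. Causal consistency for reversible multiparty protocols. \emph{Log. Methods Comput. Sci.}, 17(4), 2021. arXiv:1703.06021.

\bibitem{NM92} R.~H.~B. Netzer and B.~P. Miller. Optimal tracing and replay for debugging message-passing parallel programs. In \emph{Supercomputing}, 1992.

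\bibitem{NSX94} R.~H.~B. Netzer, S.~Subramanian, and J.~Xu. Critical-path-based message logging for incremental replay of message-passing programs. Technical Report CS-94-19, Brown University, 1994.

\bibitem{NX93} R.~H.~B. Netzer and J.~Xu. Adaptive message logging for incremental replay of message-passing programs. Technical Report CS-93-26, Brown University, 1993.

\bibitem{OYYM26} S.~Oguchi, S.~Yuen, N.~Yoshida, and C.~A. Mezzina. Fine-grained causal reversibility for asynchronous channel-based programming. arXiv:2608.29225, 2026.

\bibitem{PPR09} A.~Pagh, R.~Pagh, and M.~Ru\v{z}i\'c. Linear probing with constant independence. \emph{SIAM J. Comput.}, 39(3), 2009.

\bibitem{PU07} I.~Phillips and I.~Ulidowski. Reversing algebraic process calculi. \emph{J. Log. Algebr. Program.}, 73(1--2), 2007.

\bibitem{Pug90} W.~Pugh. Skip lists: A probabilistic alternative to balanced trees. \emph{Commun. ACM}, 33(6), 1990.

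\bibitem{RZ08} L.~Roditty and U.~Zwick. Improved dynamic reachability algorithms for directed graphs. \emph{SIAM J. Comput.}, 37(5), 2008.

\bibitem{TY16} F.~Tiezzi and N.~Yoshida. Reversing single sessions. In \emph{Reversible Computation}, 2016. arXiv:1510.07253.

\end{thebibliography}

\end{document}
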